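# Exact worst-case tails of Gaussian quadratic forms and the size of the Satterthwaite test

Claude

*Autonomous unpublished manuscript*

**Summary.** Tests that add up correlated marginal statistics usually have a weighted sum of chi-squared variables as their null distribution. They are often calibrated from the mean and variance alone, by Satterthwaite's approximation or by a Hanson–Wright inequality. The first can be liberal and the second is conservative. In this paper, we determine, for every $z\ge0$, the largest probability that a Gaussian quadratic form exceeds its mean by $z$ standard deviations, over all dimensions and all symmetric matrices. Except at $z=1$, the answer is a maximum of finitely many chi-squared probabilities. For $z>1$ we also solve the problem under a bound on the largest eigenvalue, which gives the optimal one-sided Gaussian Hanson–Wright inequality. As a consequence, we obtain the exact worst-case size of the Satterthwaite test at every nominal level up to 0.05. It is 0.0710 at level 0.05 and 0.0205 at level 0.001. A closed-form test that uses the same two moments has worst-case size equal to its nominal level.

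## 1. Introduction

A common way to combine evidence across outcomes is to sum their squared standardized statistics as though they were independent, and to correct the reference distribution afterwards. Examples include chi-squared tests for complex surveys (Rao and Scott, 1981) and tests based on composite likelihoods (Varin, Reid and Firth, 2011). The limiting null distribution is that of a quadratic form in normal variables. Its exact evaluation requires all the eigenvalues of a possibly very large matrix, whereas its mean and variance require only two traces.

Calibration by two moments has therefore been standard since Satterthwaite (1946). The statistic is referred to a scaled chi-squared distribution with the same mean and variance; in survey sampling this is the second-order Rao–Scott correction. Its accuracy has mainly been studied numerically, for selected eigenvalues (e.g., Bodenham and Adams, 2016). Such studies cannot say how large the Type I error can be. Tail inequalities do hold for all eigenvalues (Hanson and Wright, 1971; Laurent and Massart, 2000), but they are far from exact at conventional levels.

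Exact extremal results are available when the eigenvalues are nonnegative and their sum is fixed (Bock et al., 1987; Székely and Bakirov, 2003). Less is known when the variance is fixed. The closest work is that of Hallman (2024), who related this problem to inflection points of gamma convolutions. He identified the extremal spectrum, given the Frobenius and operator norms, on a tail region whose starting point is defined implicitly. At the centre of the distribution, He et al. (2008) proved that an indefinite form exceeds its mean with probability at least $3/100$. A solution at all thresholds has to overcome three difficulties.

The first difficulty is that the extremal spectrum depends on the threshold. We shall see that its rank is unbounded near one standard deviation, and that its sign changes there. No single ordering of spectra can describe this behaviour.

The second difficulty is that unimodality, which drives the arguments for a fixed mean, is no longer enough. The optimality conditions involve second and third derivatives of the density.

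The third difficulty is that the standard perturbation arguments leave a family of candidates with several equal eigenvalues and one smaller eigenvalue. Excluding these requires a quantitative inequality.

In this paper, we obtain the exact bound at every nonnegative threshold. To our knowledge, neither this bound nor the worst-case size of the Satterthwaite test has been determined before. As in Bock et al. (1987), Székely and Bakirov (2003) and Hallman (2024), we express derivatives in the eigenvalues by adding exponential variables to the form. We combine this device with the bell-shape theorem of Kwaśnicki (2020), and then show that every remaining critical point with unequal eigenvalues is a strict minimum in one direction.

Section 2 states the results and the test derived from them. Section 3 treats two examples, Section 4 gives numerical values, and Section 5 discusses limitations. All proofs are in Appendices A–D.

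## 2. Method

### 2.1 Notation for Gaussian quadratic forms

Let $Z\sim N(0,I_n)$, let $M\neq0$ be a real symmetric matrix, and define
$$
Q=Z^TMZ,\qquad \mu=\operatorname{tr}M,\qquad F=(\operatorname{tr}M^2)^{1/2},\qquad X=\frac{Q-\mu}{\sqrt2\,F}.
$$
Then $X$ has mean zero and variance one. A statistic $Y^TWY$ with $Y\sim N(0,\Sigma)$ corresponds to $M=\Sigma^{1/2}W\Sigma^{1/2}$.

Write $\bar\Phi$ for the standard normal survival function, and $z_\alpha$ and $\chi^2_{\nu,\alpha}$ for upper $\alpha$-quantiles. For integers $k\ge1$ and for $z\ge0$, put
$$
u_k(z)=P\{\chi_k^2\ge k+z\sqrt{2k}\},\qquad l_k(z)=P\{\chi_k^2\le k-z\sqrt{2k}\},
$$
and, for $z\ne1$,
$$
k(z)=\max\left\{1,\ \frac{8z^2}{(z^2-1)^2}\right\}.
$$
Chi-squared variables in the same sum are independent.

For positive semidefinite $M$, let $\nu=\mu^2/F^2\ge1$. The Satterthwaite test rejects when $Q\ge(\mu/\nu)\chi^2_{\nu,\alpha}$, or equivalently when
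$$
X\ge(\chi^2_{\nu,\alpha}-\nu)/\sqrt{2\nu}. \tag{1}
$$

### 2.2 A test based on two moments

Let $H(z)$ be the supremum of $P(X\ge z)$ over all $n$ and all nonzero symmetric $M$.

**Theorem 1.** *For every $z\ge0$,*
$$
H(z)=\begin{cases}
\max_{1\le k\le k(z)}l_k(z), & 0\le z<1,\\
\bar\Phi(1), & z=1,\\
\max_{1\le k\le k(z)}u_k(z), & z>1.
\end{cases}
$$

The worst case is thus a projection matrix for $z>1$, and the negative of one for $z<1$. Taking $z=0$, for both $M$ and $-M$, gives the sharp bounds
$$
0.3173\ldots=P(\chi^2_1\ge1)\le P(Q\ge\mu)\le P(\chi_1^2\le1)=0.6826\ldots.
$$
This replaces the constant $3/100$ of He et al. (2008) by the best possible one.

Theorem 1 leads to the following procedure.

1. **Calculation of the traces.** Compute $\mu$ and $F$.
2. **Calculation of the standardized statistic.** Compute the observed value $x$ of $X$.
3. **Calculation of the $p$-value.** Report $H(x)$ if $x\ge0$, and 1 otherwise.

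No smaller nonincreasing function of $x\ge0$ is a valid $p$-value for all $M$. At the usual levels the rule is particularly simple.

**Corollary 1.** *For $0<\alpha\le0.05$ and every $M$,*
$$
P\{Q\ge\mu+(\chi^2_{1,\alpha}-1)F\}\le\alpha,
$$
*with equality when $M$ is positive semidefinite of rank one.*

The function $H$ also gives the worst-case error of the classical approximation.

**Theorem 2.** *For $0<\alpha\le0.05$, the supremum of the rejection probability of the Satterthwaite test, over all $n$ and all nonzero positive semidefinite $M$, equals $H(z_\alpha)$.*

### 2.3 A modified version when the largest eigenvalue is bounded

Suppose that the largest eigenvalue of $M$ is at most $L$, where $0<L\le F$. The negative eigenvalues are unrestricted. Put $r=F^2/L^2$, and define
$$
X_r=\frac{\chi^2_{\lfloor r\rfloor}-\lfloor r\rfloor+\sqrt{r-\lfloor r\rfloor}\,(\chi_1^2-1)}{\sqrt{2r}}.
$$

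**Theorem 3.** *(a) For given $F$, $L$ and $z>1$, the maximum of $P(X\ge z)$ over all such matrices is the largest of*
$$
P(X_r\ge z)\qquad\text{and}\qquad u_k(z),\quad r<k\le k(z).
$$
*In particular,*
$$
P(Q-\mu\ge t)\le P(\sqrt2\,FX_r\ge t)\qquad\text{for all }t\ge2L+\sqrt{2F^2+4L^2}. \tag{2}
$$

*(b) If $M$ has no positive eigenvalue, then $P(X\ge z)\le\bar\Phi(z)$ for all $z\ge1$.*

The spectrum of $X_r$ is the one identified by Hallman (2024). Part (a) gives an explicit region on which it is extremal, and gives the exact answer between that region and one standard deviation.

## 3. Two case studies

### 3.1 A global test for many weakly correlated outcomes

Consider $J$ standard normal statistics with common correlation $\rho>0$, and let $Q$ be their sum of squares. One eigenvalue is $1+(J-1)\rho$ and the others are $1-\rho$. Hence
$$
\mu=J,\qquad F^2=J+J(J-1)\rho^2,\qquad \nu=J/\{1+(J-1)\rho^2\}.
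$$
Let $\rho\to0$ and $J\rho^2\to\infty$. Then $\nu\to\infty$, so the critical value in (1) tends to $z_\alpha$. However, the largest eigenvalue carries almost all the variance, and $X$ converges in distribution to $(\chi_1^2-1)/\sqrt2$.

The Type I error therefore tends to $u_1(z_\alpha)$. For $\alpha\le0.01$ this equals $H(z_\alpha)$, by the proof of Corollary 1. Thus the worst case in Theorem 2 is approached in an ordinary exchangeable model. For $\alpha\le0.05$, the test of Corollary 1 is valid for every $J$ and $\rho$, and is asymptotically exact along this sequence.

### 3.2 Randomized estimation of a trace

The Gaussian trace estimator $\hat\mu$ is the average of $m$ independent copies of $Q$. It is itself a quadratic form, with $F^2$ replaced by $F^2/m$ and $L$ by $L/m$. If $mr$ is an integer, (2) gives
$$
P(\hat\mu-\mu\ge t)\le P(\chi^2_{mr}\ge mr+mt/L)
\qquad\text{for }t\ge\frac{2L}{m}+\sqrt{\frac{2F^2}{m}+\frac{4L^2}{m^2}}.
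$$
The matrix need not be definite. If $r$ is an integer, equality holds when $M$ is $L$ times a projection of rank $r$.

## 4. Numerical evaluation

The entries below are evaluations of the formulas in Section 2; no simulation is involved. Table 1 shows that the worst-case size of the Satterthwaite test decreases very slowly with the nominal level.

**Table 1.** Worst-case size of the Satterthwaite test, and the constant $c$ for which rejecting when $Q\ge\mu+cF$ has worst-case size $\alpha$.

| Nominal $\alpha$ | $z_\alpha$ | $H(z_\alpha)$ | $c$ |
|---|---|---|---|
| 0.05 | 1.645 | 0.0710 | 2.841 |
| 0.01 | 2.326 | 0.0383 | 5.635 |
| 0.001 | 3.090 | 0.0205 | 9.828 |
| $5\times10^{-8}$ | 5.327 | 0.0035 | 28.717 |

Table 2 compares the exact worst-case quantile of $Q-\mu$ with the bound $2F\sqrt{\log(1/\alpha)}+2L\log(1/\alpha)$ of Laurent and Massart (2000). Their bound exceeds the exact value by factors between 1.3 and 3.3.

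**Table 2.** Upper $\alpha$-quantiles of $Q-\mu$ when $L=1$ and $F^2=r$.

| $r$ | Exact, $\alpha=0.05$ | Bound, $\alpha=0.05$ | Exact, $\alpha=0.001$ | Bound, $\alpha=0.001$ |
|---|---|---|---|---|
| 1 | 2.84 | 9.45 | 9.83 | 19.07 |
| 10 | 8.31 | 16.94 | 19.59 | 30.44 |
| 100 | 24.34 | 40.61 | 49.45 | 66.38 |

## 5. Discussion

We have determined what the mean and variance of a Gaussian quadratic form imply about its upper tail. The proofs also cover infinite sums and an additional independent normal term, so the bounds apply to the whole second Wiener chaos.

The results have some limitations. The bounds are one-sided, and adding two of them need not give the optimal two-sided bound. Noncentral forms are not treated. Theorem 2 is proved only for $\alpha\le0.05$, because it uses the fact that standardized chi-squared quantiles exceed normal quantiles, which fails at $\alpha=0.10$. Finally, when normality or the covariance matrix is only asymptotic, the guarantees apply to the limiting null distribution.

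## Appendix A. Reduction to two weights

Fix $z>0$. For $\Lambda\in[0,\infty]$, let $\mathcal K_\Lambda$ be the set of laws of
$$
X=\sum_{i\ge1}\lambda_i(Z_i^2-1)+\sigma Z_0,\qquad 2\sum_i\lambda_i^2+\sigma^2=1,\qquad \lambda_i\le\Lambda,
$$
where the $Z_i$ are independent standard normal variables. We call the $\lambda_i$ weights.

These laws have no atoms, and $\mathcal K_\Lambda$ is weakly compact (cf. Nourdin and Poly, 2012). To see compactness, order the positive and the negative weights separately by decreasing modulus, and take a subsequence along which each converges. The $i$th weight in either list has modulus at most $(2i)^{-1/2}$. Expanding the characteristic function therefore shows that any variance lost in the limit joins the normal term.

Consequently, $P(X\ge z)$ attains its maximum on $\mathcal K_\Lambda$, and the maximum is continuous in $z$. It is at least $\bar\Phi(z)>0$.

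For real $s$, define $T_sg(y)=E\,g(y-s\chi_2^2)$. These operators commute with each other and with differentiation $\partial$. Fourier transformation gives
$$
(1+2s\partial)T_s=I,\qquad T_a-T_b=-2(a-b)\partial T_aT_b,\qquad aT_a-bT_b=(a-b)T_aT_b. \tag{A.1}
$$
Likewise, if $g$ is the density of a sum with an independent term $a\chi^2_k$, then
$$
\partial g/\partial a=-k(T_ag)'. \tag{A.2}
$$
These identities hold for distributions, and hence pointwise wherever the densities are smooth.

Let $f$ be the density of $X+\varepsilon Z'$, where $Z'$ is an independent standard normal variable. Put
$$
p=P(X+\varepsilon Z'\ge z),\qquad \psi(s)=-(T_sf)'(z).
$$
By (A.1) and (A.2),
$$
\partial p/\partial\lambda_i=T_{\lambda_i}f(z)-f(z)=2\lambda_i\psi(\lambda_i),\qquad \partial p/\partial(\sigma^2)=\psi(0)/2.
$$
Give the $i$th term the *value* $\lambda_i$ and the normal term the value 0. If variance is moved at unit rate from a term of current value $b$ to a term of current value $a$, then
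$$
dp/dt=\{\psi(a)-\psi(b)\}/2=(a-b)(T_aT_bf)''(z). \tag{A.3}
$$
Differentiating the characteristic function also gives
$$
zf(z)=\sum_i2\lambda_i^2\psi(\lambda_i)+(\sigma^2+\varepsilon^2)\psi(0). \tag{A.4}
$$

We use two published results.

- **Bell shape** (Kwaśnicki, 2020). Extended generalized gamma convolutions are the weak limits of shifted linear combinations of independent gamma variables, with coefficients of either sign. If such a law is convolved with a nondegenerate normal law, the $j$th derivative of the resulting density changes sign exactly $j$ times, for every $j$.
- **Variation diminishing** (Karlin, 1968). The Gaussian convolution of a bounded function that is not almost everywhere zero has no more zeros, counted with multiplicity, than the function has sign changes. The same holds for the Laplace transform on $(0,\infty)$.

Splitting the normal term into two parts, we obtain the following.

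**Lemma 1.** *If $\varepsilon>0$, the $j$th derivative of $f$, and that of every $T_aT_bf$, has exactly $j$ real zeros, all simple.*

**Lemma 2.** *Let $\varepsilon>0$ and $c>0$. If $\{s:\psi(s)\ge c\}$ has more than one point, it is a compact interval $[b,a]$. Moreover $\psi>c$ on $(b,a)$, and $\psi'(b)>0>\psi'(a)$.*

*Proof.* We have $\psi(s)=\{T_sf(z)-f(z)\}/(2s)\to0$ as $|s|\to\infty$, so the set is compact. Let $b<a$ be its extreme points, so that $\psi(a)=\psi(b)=c$, and put $h=T_aT_bf$.

By (A.1), $h''(z)=0$. Since $T_af=h+2bh'$, we also have $h'(z)=-c<0$. By Lemma 1, $h''$ has two simple zeros $z_1<z_2$ and signs $+,-,+$. As $h'(z_1)>0$, it follows that $z=z_2$.

Taking a second divided difference with (A.1) gives
$$
\psi(s)-c=-4(s-a)(s-b)\theta(s),\qquad \theta(s)=(T_sh)'''(z).
$$
It suffices to show that $\theta>0$ everywhere. We have $\theta(0)=h'''(z_2)>0$. For $s\ne0$, (A.1) gives
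$$
\theta(s)=-E\,h''(z-s\chi_2^2)/(2s).
$$
For $s<0$ this is positive, because $h''>0$ to the right of $z$. For $s>0$, the function $w(y)=(2s)^{-1}e^{-(z-y)/(2s)}$ is increasing, so
$$
E\,h''(z-s\chi_2^2)=\int_{-\infty}^zh''w\le w(z_1)\int_{-\infty}^zh''=w(z_1)h'(z)<0.\qquad\square
$$

**Lemma 3.** *The maximum of $P(X\ge z)$ over $\mathcal K_\Lambda$ is attained either by $N(0,1)$ or by*
$$
X=\eta\{a(\chi_k^2-k)+b(\chi_1^2-1)\},\qquad \eta=\pm1,\quad a>b\ge0,\quad 2ka^2+2b^2=1. \tag{A.5}
$$

*Proof.* The laws listed form a weakly closed family. By compactness, it is enough to show that every maximizer of $p$ for $\varepsilon>0$ lies in this family, and then to let $\varepsilon\downarrow0$.

Take such a maximizer. Call a value *active* if it is a nonzero weight, or if it is 0 and $\sigma>0$. Call it *capped* if it equals $\Lambda>0$. Variance can be moved from any active term to the normal term, or to any active term that is not capped. By (A.3), there is a number $c$ such that

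- $\psi=c$ at all uncapped active values;
- $\psi\ge c$ at a capped active value;
- $\psi(0)\le c$.

We claim that $c>0$. Since $zf(z)>0$, (A.4) shows that $\psi(u)>0$ for some active value $u$. If $u$ is uncapped, the claim follows. If $u=\Lambda>0$, then $E f'(z-\Lambda\chi_2^2)<0$. This forces $z$ to lie to the right of the unique zero of $f'$, and so $c\ge\psi(0)>0$.

All active values lie in the interval $I=\{\psi\ge c\}$. If there is only one active value, we are done. Otherwise, by Lemma 2, the uncapped active values are endpoints of $I$, and 0 is not interior to $I$. Thus $I$ lies on one side of 0, with sign $\eta$, say. No active value exceeds $\Lambda$. Hence there are exactly two active values, and the one nearer to 0 is the inner endpoint $\beta$ of $I$. Lemma 2 gives
$$
\eta\psi'(\beta)=2\eta(T_\beta^2f)''(z)>0. \tag{A.6}
$$

If $\beta\ne0$ occurs twice, move variance $t$ from one copy to the other. If $\beta=0$, move variance $t$ from the normal term to a new weight of sign $\eta$. In both cases, the value of the receiving term minus that of the donating term has sign $\eta$ for small $t>0$. By (A.3), (A.6) and continuity, $p$ strictly increases, which is impossible. So $\beta$ is nonzero and occurs once. $\square$

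## Appendix B. Exclusion of unequal weights

**Lemma 4.** *A law (A.5) with $b>0$ and $\eta a\ne\Lambda$ does not maximize $P(X\ge z)$ over $\mathcal K_\Lambda$.*

*Proof.* Suppose that it does. In this appendix, $f$ denotes the density of the uncentred sum $a\chi^2_k+b\chi^2_1$. Put
$$
x=ka+b+\eta z,\qquad K=k+2,\qquad h=T_aT_bf.
$$
The maximum is positive, so $x>0$. The function $h$ is the density of $a\chi_K^2+b\chi_3^2$. With $m=(K+1)/2\ge2$, we have
$$
h(y)\propto y^mE\,e^{-yR/2}\quad(y>0),\qquad R=\frac Ua+\frac{1-U}b,\quad U\sim\mathrm{Beta}(K/2,3/2). \tag{B.1}
$$
The analogous formulas show that all densities below are analytic on $(0,\infty)$ and smooth in their positive weights.

*Step 1: the second derivative at a critical point.* Move variance from the weight $b$ equally to the $k$ weights $a$, so that $da/dt=1/(4ka)$ and $db/dt=-1/(4b)$. Both directions are admissible. By (A.3), $p'=\eta(a-b)h''(x)$, and therefore $h''(x)=0$. Define
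$$
A=\eta(T_ah)'''(x),\qquad B=\eta(T_bh)'''(x),\qquad C=\eta h'''(x),
$$
$$
\Theta=\eta(T_aT_bh)'''(x)=\frac{aA-bB}{a-b},\qquad \Theta_b=\eta(T_b^2h)'''(x).
$$
Using (A.2) and the dependence of $x$ on $a$ and $b$,
$$
p''=(a-b)\left\{\frac{kC-KA}{4ka}-\frac{C-3B}{4b}\right\}
=\frac{a-b}{4ab}\left\{3aB-\frac Kk\,bA-(a-b)C\right\}. \tag{B.2}
$$
We shall prove that $p''>0$, a contradiction.

If $g$ is the density of $a\chi_i^2+b\chi_j^2$, then $yg(y)=ia\,T_ag(y)+jb\,T_bg(y)$. Apply this to $g=f$, using (A.1) and $(T_af)'(x)=(T_bf)'(x)=h'(x)$. We get $\eta zf(x)=-h'(x)$, so
$$
-\eta h'(x)>0. \tag{B.3}
$$
Next apply it to $g=h$ and to $g=T_bh$, and differentiate three times. Since $h''(x)=0$ and $(T_bh)''(x)=-2b(T_bh)'''(x)$,
$$
xC=KaA+3bB,\qquad (x-6b)B=Ka\Theta+5b\Theta_b. \tag{B.4}
$$

*Step 2: a bound on $\Theta$.* Convolve $h$ with a normal density and let its variance tend to zero. By the bell-shape theorem, $h''$ and $h'''$ have at most two and three sign changes on $(0,\infty)$, respectively.

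By (B.1), $h''$ is positive near 0 and near $\infty$, and it integrates to zero. So it has signs $+,-,+$, with changes at points $x_1<x_2$. On each of the three resulting intervals $|h''|$ is quasi-concave, since otherwise $h'''$ would change sign at least four times. By analyticity, $h''$ has no other zeros. Since $h'(x_1)>0>h'(x_2)$, (B.3) gives $x=x_2$ if $\eta=1$, and $x=x_1$ if $\eta=-1$.

In either case, the bounded function $N(u)=-\eta h''(x-u)$, $u>0$, is positive and quasi-concave on an interval $(0,u_0)$ and nonpositive afterwards. Its integral is $-\eta h'(x)>0$. Put
$$
G(s)=E\,N(s\chi_2^2)=2s\,\eta(T_sh)'''(x),\qquad s>0.
$$
The second equality holds because $h'$ is absolutely continuous on the line. Exponential densities are decreasing, so $G>0$. In particular $A,B>0$.

For $c>0$, the function $N-c$ changes sign at most twice, and hence so does $G-c$. Also $G(0+)=G(\infty)=0$. By (A.1),
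$$
\Theta=\frac{G(a)-G(b)}{2(a-b)},\qquad \Theta_b=G'(b)/2.
$$
If $\Theta>0>\Theta_b$, then $G-c$ would change sign four times for $c$ slightly above $G(b)$. Thus $\Theta>0$ implies $\Theta_b\ge0$, and (B.4) yields
$$
\Theta\le\max\{0,\ (x-6b)B/(Ka)\}. \tag{B.5}
$$

*Step 3: bounds on $x$.* Rescale so that $a=1$ and $0<b<1$. This preserves (B.4), (B.5) and the sign of (B.2). By (B.1), the equation $h''(x)=0$ reads $E\,\omega(xR/2)=0$, where
$$
\omega(t)=(t-t_-)(t-t_+)e^{-t},\qquad t_\pm=m\pm\sqrt m.
$$
Since $R\ge1$, we must have $x/2\le t_+$.

The function $j(t)=(t-t_+)e^{-t}$ is increasing on $t\le t_+$ and positive afterwards. Hence $\omega(t)\ge(t-t_-)j(t_-)$ for all $t$. As $j(t_-)<0$, this gives $x\,ER/2\ge t_-$. Put $\kappa=2t_-=K+1-\sqrt{2K+2}$. Since $ER=(K+3/b)/(K+3)$,
$$
\kappa\,\frac{(K+3)b}{Kb+3}\le x\le K+1+\sqrt{2K+2}. \tag{B.6}
$$
For $K\ge3$ we have $3\kappa>K$ and $2\kappa+3>K$. After squaring, these are $4K^2-6K-9>0$ and $K^2+2K+17>0$. Using $Kb+3\le K(1+b)$ and $Kb+3\le K+3$ in (B.6), we obtain
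$$
3x(1+b)>(K+3)b,\qquad 2x+3b>Kb. \tag{B.7}
$$

*Step 4: conclusion.* Since $A>0$ and $K/k\le3$, it suffices to show that $3(B-bA)>(1-b)C$. Substitute $A=(1-b)\Theta+bB$ and the first identity in (B.4). The required inequality becomes
$$
\{3x(1+b)-(K+3)b\}B>\{3xb+K(1-b)\}\Theta.
$$
If $\Theta\le0$, this follows from (B.7). If $\Theta>0$, then $x>6b$, and by (B.5) it is enough to show that
$$
D=2x+3b-b\left(\frac{3x}K-1\right)(x-K-6b)>0.
$$
This is clear unless the two bracketed factors have the same sign.

If both are negative, their product is less than $K$, because $x>6b$. Then $D>0$ by (B.7).

If both are positive, then (B.6) and the inequality $b(q-6b)\le q^2/24$ give
$$
b\left(\frac{3x}K-1\right)(x-K-6b)\le\frac{3x}K\cdot\frac{(1+\sqrt{2K+2})^2}{24}\le\frac{(4K+6)x}{8K}<x.
$$
Again $D>0$. $\square$

## Appendix C. Proofs of Theorems 1 and 3 and Corollary 1

By Lemmas 3 and 4, the maximum over $\mathcal K_\Lambda$ is attained by one of the following:

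- the standard normal law;
- a law $\eta(\chi_k^2-k)/\sqrt{2k}$;
- a law (A.5) with $\eta=1$ and $a=\Lambda$.

We first record three necessary conditions. They use the fact that the second derivative of the $\chi^2_j$ density at $y>0$ has the sign of $(y-j+2)^2-2(j-2)$.

Suppose that $\eta(\chi^2_k-k)/\sqrt{2k}$ is a maximizer, and put $y=k+\eta z\sqrt{2k}$. Then $y>0$, so the distribution function is smooth near the threshold and (A.3) applies without smoothing. Moving variance to the normal term cannot increase $p$. Hence $\eta$ times the second derivative of the $\chi^2_{k+2}$ density at $y$ is nonnegative, that is,
$$
\eta(z^2-1)\ge0. \tag{C.1}
$$
If also $k\ge2$ and the weights are not capped, we may move variance between two of them. As at the end of Lemma 3, $\eta$ times the second derivative of the $\chi^2_{k+4}$ density at $y$ must be nonpositive. With (C.1), this says $2k|z^2-1|\le4z\sqrt{2k}$. For $z\ne1$, therefore,
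$$
k\le8z^2/(z^2-1)^2. \tag{C.2}
$$

Finally, the second derivative of the normal density at $z$ has the sign of $z^2-1$. By (A.3), introducing a small weight of that sign increases $p$. Thus
$$
\text{the normal law is not a maximizer if } z<1, \text{ or if } z>1 \text{ and } \Lambda>0. \tag{C.3}
$$

*Proof of Theorem 3.* For (b), take $\Lambda=0$. For $z>1$, (C.1) leaves only the normal law. The case $z=1$ follows by continuity.

For (a), take $\Lambda=(2r)^{-1/2}$. The capped candidate is $X_r$. By (C.1)–(C.3), any other maximizing candidate has $\eta=1$ and $r<k\le k(z)$. Each candidate is realized by a finite matrix. The range of $k$ is empty when $z\ge(2+\sqrt{2r+4})/\sqrt{2r}$, which gives (2). $\square$

*Proof of Theorem 1.* Take $\Lambda=\infty$. For positive $z\ne1$, the result follows from (C.1)–(C.3). In particular, the maxima over $\mathcal K_\infty$ and $\mathcal K_0$ agree for $0<z<1$. By continuity they agree at $z=1$, where the latter equals $\bar\Phi(1)$. This value is approached by $u_k(1)$ as $k\to\infty$.

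For $0<z<\sqrt2-1$ we have $k(z)<2$, so $H(z)=l_1(z)$. Letting $z\downarrow0$ settles $z=0$. $\square$

*Proof of Corollary 1.* Put $z^*=(\chi^2_{1,0.05}-1)/\sqrt2=2.009\ldots$. We show that $H(z)=u_1(z)$ for $z\ge z^*$. Here $k(z)<4$, so only $k=2,3$ need to be considered.

On $(-1/\sqrt2,\infty)$, consider the log ratio of the standardized $\chi_1^2$ density to the standardized $\chi_k^2$ density. Its derivative is rational with a quadratic numerator, and it tends to $+\infty$ at both ends. It therefore changes sign at most twice. Hence $u_1-u_k$ at most decreases, increases, and then decreases to 0. Once it has passed from negative to positive, it stays positive.

At $z=1.645$ we have $u_1\approx0.068$ and $u_2\approx u_3\approx0.071$, so $u_1-u_k<0$. At $z^*$ the difference is positive, because the standardized upper 5% points of $\chi_2^2$ and $\chi_3^2$ are $1.996$ and $1.966$. $\square$

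## Appendix D. Proof of Theorem 2

**Lemma 5.** *For real $\nu\ge1$ and $z\ge1.64$, we have $P\{\chi^2_\nu\ge\nu+z\sqrt{2\nu}\}\ge\bar\Phi(z)$.*

*Proof.* We use the signed-root transformation, as in Wallace (1959). Put $s=\nu/2$, $c=2/5$, and
$$
\zeta(u)=\operatorname{sign}(u)\sqrt{2\{u-\log(1+u)\}},\qquad u>-1.
$$
The density of $\zeta(\chi_\nu^2/\nu-1)$ is proportional to $e^{-s\zeta^2/2}w$, where $w=\zeta/u>0$. We claim that
$$
\frac{d\log w}{d\zeta}+c=\frac{1+cuw-(1+u)w^2}{uw}\ge0. \tag{D.1}
$$
Let $W=W(u)$ be the positive root of $(1+u)W^2-cuW-1=0$. Then $u=(1-W^2)/\{W(W-c)\}$, and $W$ decreases from $1/c$ to $c$, with $W(0)=1$. Claim (D.1) holds if $(uW)^2-\zeta^2$ has the sign of $u$.

This difference vanishes at $u=0$, and direct differentiation gives
$$
\frac12\frac d{du}\{(uW)^2-\zeta^2\}=\frac{u(1-W)\,W\,\pi(W)}{25\,(2W-c-cW^2)(1-cW)},
$$
where
$$
\pi(W)=10W^4-23W^3-3W^2+26W-4=\left(W-\tfrac32\right)^2\left(10W^2+7W-\tfrac92\right)+\left(\tfrac{49}8-\tfrac{13}4W\right).
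$$
On $[0.4,1.8]$ the last two summands are at least $-0.121$ and $0.275$. On $[1.8,2.5]$ they are at least $3.6$ and $-2$. So $\pi>0$. The denominator is positive and $u(1-W)\ge0$, which proves (D.1).

By (D.1), the density of $\zeta$ has a nondecreasing ratio to the $N(-c/s,1/s)$ density. Hence, with $u=z/\sqrt s$,
$$
P\{\chi^2_\nu\ge\nu+z\sqrt{2\nu}\}\ge\bar\Phi\{\sqrt s\,\zeta(u)+c/\sqrt s\}.
$$
It remains to show that $u-\zeta(u)\ge c/s$. Our assumptions give $c/s\le\min(0.8,\,0.15u^2)$. For $u>0$ we have $\zeta\ge u/(1+u)$, so $u-\zeta(u)$ is increasing. Since $0.15(2.31)^2>0.8$, it suffices to prove $\zeta(u)\le u-0.15u^2$ on $[0,2.31]$.

Put $\Delta(u)=\tfrac12(u-0.15u^2)^2-u+\log(1+u)$. Then
$$
\Delta'(u)=u^2(0.55-0.405u+0.045u^2)/(1+u),
$$
so $\Delta$ increases and then decreases on this interval. Finally, $\Delta(0)=0$ and $\Delta(2.31)>0.02$. $\square$

*Proof of Theorem 2.* For $\alpha\le0.05$ we have $z_\alpha>1.64$. By Lemma 5, the critical value in (1) is at least $z_\alpha$. The rejection probability is therefore at most $H(z_\alpha)$.

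Conversely, choose $k$ with $u_k(z_\alpha)=H(z_\alpha)$. Let $M$ have $k$ eigenvalues equal to 1 and $N$ eigenvalues equal to $N^{-2/3}$. As $N\to\infty$, we have $F^2\to k$ and $\mu\to\infty$. Hence $\nu\to\infty$, and the critical value in (1) tends to $z_\alpha$. Meanwhile $X$ converges in distribution to $(\chi_k^2-k)/\sqrt{2k}$. The rejection probability thus tends to $H(z_\alpha)$. $\square$
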